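\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\iso}{\cong}
\newcommand{\laj}{\dashv}
\newcommand{\ox}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\sq}{\rightsquigarrow}
\newcommand{\then}{\mathbin{;}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}

\title{Characterizations of Frobenius Objects\\ in Cartesian Bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
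An object $A$ of a cartesian bicategory is Frobenius if and only if, for
every comonad $G$ on every object $T$, the maps $T\to A$ and the 2-cells
$fG\to g$ form a groupoid. Identity comonads suffice when comonads have
Eilenberg-Moore objects, but not in general. It is also equivalent to ask that
every comonoid homomorphism $R$ into $A$, whatever its domain, have right
adjoint $R^\circ$, or that the two sides of the Frobenius law be isomorphic in
any way at all.
\end{abstract}

\section{Introduction}
Cartesian bicategories provide a common setting for relations, order ideals,
spans, and profunctors. They are due to Carboni and Walters \cite{caw} in the
locally ordered case and to Carboni, Kelly, Walters, and Wood \cite{ckww} in
general. Each object $A$ of a cartesian bicategory $\bB$ carries a comonoid
$(d,t)$ whose structure arrows are maps, that is, have right adjoints $d^*$ and
$t^*$. The object is called Frobenius when the canonical 2-cell
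$dd^*\to(d^*\ox A)(A\ox d)$ is invertible.

Walters and Wood \cite{ww} drew two consequences from this condition. If both
$X$ and $A$ are Frobenius, then an arrow $R:X\to A$ is a map exactly when it is
a comonoid homomorphism, and its right adjoint is then its transpose $R^\circ$.
If $A$ is Frobenius, then it is \emph{groupoidal}: every category
$\map(\bB)(T,A)$ is a groupoid.

Both theorems have since been carried to wider settings. L\'opez Franco, Street,
and Wood \cite{lsw} placed them in the theory of pseudomonoids in a monoidal
bicategory. Neuhauser \cite{neu} proved them for morphisms between rigid
algebras in a symmetric monoidal $(\infty,2)$-category; see also Ramzi
\cite{ram}. These generalizations, like the originals, take the Frobenius
condition as a hypothesis. In the other direction, L\'opez Franco \cite{lf}
related the condition to a theorem of Hopf modules, and Lack, Walters, and Wood
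\cite{lww} deduced it, for all objects at once, from the axiom that every map is
comonadic. That axiom forces $\map(\bB)$ to be essentially locally discrete, and
so fails for profunctors and for order ideals.

Here we strengthen both theorems of \cite{ww} until they become
characterizations, valid for a single object of an arbitrary cartesian
bicategory. We prove (i) that $A$ is Frobenius if and only if $R\laj R^\circ$
for every comonoid homomorphism $R:X\to A$, with no hypothesis on $X$; (ii) that
$A$ is Frobenius if and only if, for every comonad $G$ on an object $T$, the maps
$T\to A$ and the 2-cells $fG\to g$ form a groupoid; and (iii) that $A$ is
Frobenius as soon as $dd^*$ and $(d^*\ox A)(A\ox d)$ are isomorphic, or the monoid
$(A,d^*,t^*)$ admits any nondegenerate form. The last assertion depends on
cartesianness: for general pseudomonoids it would confuse $*$-autonomous
categories with autonomous ones \cite{st}. These results are collected in
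Theorem \ref{main}.

We then settle whether groupoidal objects are Frobenius. They are if comonads
have Eilenberg-Moore objects, or if every arrow is a span of maps (Corollary
\ref{em}). In general they are not, even when all comonoid homomorphisms are maps
(Proposition \ref{crown}). Nevertheless, every cartesian bicategory embeds in one
in which the two notions coincide (Theorem \ref{embed}).

Several ingredients have precedents. That a hypothesis on one end suffices for the
existence of an adjoint is familiar for rigid monoidal categories
\cite[Chapter~1, \S9]{gr}, and our proof of it uses what is in substance an exact
pairing in the sense of \cite{dms,lsw}. Proposition \ref{hopf} is a Hopf module
argument of the kind found in \cite{lf}. Lemma \ref{malcev} adapts the Malcev
operation of \cite{ww}. The comonads of Lemma \ref{comonad} appear in \cite{lww}
under the assumption that all objects are Frobenius and separable; our converses
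rest on the fact that this assumption can be dropped.

\section{Preliminaries}
\subsection{}\label{cart}
Let $\bB$ be a cartesian bicategory \cite{ckww} and put $\bM=\map(\bB)$. For a map
$f$ we fix an adjunction $\eta_f,\epsilon_f:f\laj f^*$. Juxtaposition denotes
horizontal composition, whose constraints we suppress, and a dot denotes vertical
composition. By definition, $\bM$ has finite products $X\ox Y$ and $I$, with
projections $p,r$, diagonals $d$, and maps $t:X\to I$; the hom-categories of $\bB$
have finite products $R\wedge S$ and $\top$, with projections $\pi,\rho$; and, for
\[R\ox S=p^*Rp\wedge r^*Sr,\]
the 2-cell $1_I\to\top$ and the 2-cells
\begin{gather}
(\eta_p,\eta_r):1_{X\ox Y}\to p^*p\wedge r^*r,\label{unit}\\
\bigl(p^*U\epsilon_pRp\cdot\pi\pi,\ r^*V\epsilon_rSr\cdot\rho\rho\bigr):
(U\ox V)(R\ox S)\to UR\ox VS\label{comp}
\end{gather}
are invertible. For maps $f$ and $g$ the functor $f^*(-)g$ is a right adjoint and
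so preserves limits, a fact we use constantly. In particular $\top\iso t^*t$ and
$R\wedge S\iso d^*(R\ox S)d$.

By \cite[Theorem 4.6]{ckww}, $\bB$ is a symmetric monoidal bicategory. Its objects
and the isomorphism classes of its arrows therefore form a symmetric monoidal
category $|\bB|$, in which each $(A,d,t)$ is a cocommutative comonoid and each
$(A,d^*,t^*)$ is a commutative monoid. We write $s$ for the symmetry and omit the
associativity and unit equivalences of $\ox$.

\subsection{}\label{pairs}
For $R:X\to A$, $S:X\to B$, $U:A\to Y$, and $V:B\to Y$ put
\[\pair{R,S}=p^*R\wedge r^*S:X\to A\ox B,\qquad [U,V]=Up\wedge Vr:A\ox B\to Y.\]
Let $\tilde p:p\pair{R,S}\to R$ and $\tilde r:r\pair{R,S}\to S$ be the mates of the
projections.

The diagonal comes with isomorphisms $\lambda:pd\to1$ and $\lambda':rd\to1$, and we
put $\omega=\lambda'^{-1}\cdot\lambda:pd\to rd$. Whiskering (\ref{unit}) with $d$ and
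with $d^*$ lets us take $d=p^*\wedge r^*$ and $d^*=p\wedge r=[1,1]$. The projections of
$d$ are the mates of $\lambda$ and $\lambda'$. Those of $d^*$ are
$p\epsilon_d\cdot\lambda\inv d^*$ and $r\epsilon_d\cdot\lambda'^{-1}d^*$.

\begin{lemma}\label{kappa}
The 2-cell
\[\kappa=\bigl(U\tilde p\cdot\pi\pair{R,S},\ V\tilde r\cdot\rho\pair{R,S}\bigr):
[U,V]\pair{R,S}\to UR\wedge VS\]
is invertible.
\end{lemma}
\begin{proof}
From $\lambda$, $\lambda'$, and their mates we obtain isomorphisms
$(R\ox S)d\iso\pair{R,S}$, $d^*(U\ox V)\iso[U,V]$, and
$d^*(UR\ox VS)d\iso UR\wedge VS$, all compatible with projections. They identify
$\kappa$ with the result of applying $d^*(-)d$ to (\ref{comp}).
\end{proof}

\subsection{}\label{total}
Call $R:X\to A$ \emph{total} if the unique 2-cell $tR\to t$ is invertible, and
\emph{single-valued} if
\[\tilde d_R=(\pi R,\rho R):dR\to\pair{R,R}\iso(R\ox R)d\]
is invertible. A \emph{comonoid homomorphism} \cite[3.10]{ww} is an arrow with both
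properties. Every map is one, because precomposition with a map preserves finite
products.

Lemma \ref{kappa} with $U=\top$ and $V=1$ gives an isomorphism
$r\pair{R,S}\iso t^*tR\wedge S$ whose second component is $\tilde r$. Hence
$\tilde r:r\pair{R,S}\to S$ is invertible when $R$ is total. Likewise $\tilde p$ is
invertible when $S$ is total.

\subsection{}\label{sigma}
For an object $A$ we write
\[\Sigma=p^*p\wedge p^*r\wedge r^*r:A\ox A\to A\ox A.\]
By \cite[Lemmas 3.2 and 3.14]{ww}, we have $\Sigma\iso(d^*\ox A)(A\ox d)$, and $A$ is
Frobenius if and only if
\[\delta=(\pi\pi,\pi\rho,\rho\rho):dd^*=(p^*\wedge r^*)(p\wedge r)\to\Sigma\]
is invertible. By (\ref{unit}), $\Sigma$ is also a product $1\wedge p^*r$. Let
$\epsilon:\Sigma\to1$ be its first projection and $\beta:p\Sigma\to r$ the mate of its
second. A 2-cell $\phi$ into $\Sigma$ is thus determined by $\epsilon\cdot\phi$ and
$\beta\cdot p\phi$. The description of the projections in \ref{pairs} gives
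\begin{equation}\label{deltaeq}
\epsilon\cdot\delta=\epsilon_d,\qquad \beta\cdot p\delta=r\epsilon_d\cdot\omega d^*.
\end{equation}
For the mate $\iota=\delta d\cdot d\eta_d:d\to\Sigma d$ of $\delta$ these equations become
\begin{equation}\label{iotaeq}
\epsilon d\cdot\iota=1_d,\qquad \beta d\cdot p\iota=\omega.
\end{equation}

\subsection{}\label{dual}
Put $N_X=dt^*:I\to X\ox X$ and $E_A=td^*:A\ox A\to I$. The formula
\[R^\circ=(X\ox E_A)(X\ox R\ox A)(N_X\ox A):A\to X\]
of \cite{ww} makes sense for every arrow $R:X\to A$. Commutativity and
cocommutativity give $(A\ox d^*)(d\ox A)\iso s\Sigma s$, so that
\begin{equation}\label{J}
1_A^\circ\iso p\,s\Sigma s\,r^*\iso r\Sigma p^*.
\end{equation}
In particular, 2-cells $1_A^\circ\to1_A$ correspond to 2-cells $r\Sigma\to p$.

Call $E:A\ox A\to I$ \emph{nondegenerate} if there is an $N:I\to A\ox A$ with
\[(E\ox A)(A\ox N)\iso1_A\iso(A\ox E)(N\ox A).\]
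No coherence is asked of these isomorphisms. For such an $E$, and any $X$, the functor
\begin{equation}\label{Psi}
\Psi:\bB(X,A)\to\bB(X\ox A,I),\qquad \Psi R=E(R\ox A),
\end{equation}
is an equivalence. Indeed, the two isomorphisms and the pseudofunctoriality of $\ox$
show that $W\mapsto(W\ox A)(X\ox N)$ is inverse to it up to natural isomorphism. If $A$
is Frobenius then $E_A$ is nondegenerate \cite[Proposition 3.6]{ww}.

\subsection{}\label{harrows}
Let $f,g:T\to A$ be maps and $H:T\to T$ any arrow. An \emph{$H$-arrow} $a:f\sq g$ is a
2-cell $a:fH\to g$. Its composite with a $K$-arrow $b:g\sq h$ is the $HK$-arrow
$b\cdot aK$, and its restriction along $\phi:H'\to H$ is the $H'$-arrow $a\cdot f\phi$.

For a comonad $(G,\epsilon,\Delta)$ on $T$, the maps $T\to A$ and the $G$-arrows form a
category $\bM_G(T,A)$, a full subcategory of the Kleisli category of the comonad
$\bB(G,A)$. The identity of $f$ is $f\epsilon$, and composition, written in diagrammatic
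order, is
\[a\then b=b\cdot aG\cdot f\Delta.\]
Restriction along $\epsilon$ is a functor $\bM(T,A)\to\bM_G(T,A)$, which is the identity
when $G$ is the identity comonad.

Let $v,u:T\to A\ox A$ be maps. Applying $v^*(-)u$ to (\ref{unit}) shows that
$e\mapsto(pe,re)$ is a bijection from $H$-arrows $v\sq u$ to pairs of $H$-arrows
$pv\sq pu$ and $rv\sq ru$. In particular, the functor
\begin{equation}\label{ff}
\bM_G(T,A\ox A)\to\bM_G(T,A)\times\bM_G(T,A)
\end{equation}
is fully faithful.

\section{Characterizations of Frobenius Objects}
We begin with arrows into a Frobenius object, assuming nothing about their domain.

\begin{proposition}\label{hopf}
Let $A$ be Frobenius. If $R:X\to A$ is total and $S:X\to A$ is single-valued, then every
2-cell $\sigma:R\to S$ is invertible.
\end{proposition}
\begin{proof}
For an object $\phi:V\to S$ of the slice category $\bB(X,A)/S$ put
\[h_\phi=(\pi V,\rho\phi):dV\to p^*V\wedge r^*S=\pair{V,S}.\]
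This is natural in $\phi$. We first show that it is invertible when $\phi$ is a
projection $\rho:U\wedge S\to S$. Regard $\Sigma$ as $p^*p\wedge dr=[p^*,d]$, so that
$\delta=(\pi\pi,d\rho)$. Comparison of components gives
\[\kappa\cdot\delta\pair{U,S}=(\pi\pi,d\rho)\cdot d\kappa:
d[1,1]\pair{U,S}\to p^*U\wedge dS.\]
Since $\delta$ and both instances of $\kappa$ are invertible, so is
$(\pi\pi,d\rho):d(U\wedge S)\to p^*U\wedge dS$. Its composite with the isomorphism
$1\wedge\tilde d_S$ is $h_\rho:d(U\wedge S)\to p^*U\wedge p^*S\wedge r^*S$.

Now consider the fork
\[R\xrightarrow{\ (1,\sigma)\ }R\wedge S\rightrightarrows(R\wedge S)\wedge S\]
whose parallel arrows are $(1,\rho)$ and $(1,\sigma)\wedge1$. It lies over $S$ by means of
$\sigma$, $\rho$, and $\rho$. In $\bB(X,A)$ it is a split equalizer, split by the two first
projections. So both $d(-)$ and $\pair{-,S}$ take it to an equalizer. As $h$ is invertible
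at the second and third objects, $h_\sigma$ is invertible too.

Finally, $\tilde r\cdot rh_\sigma=\sigma\cdot\lambda'R$, and $\tilde r$ is invertible by
\ref{total} because $R$ is total. Hence $\sigma$ is invertible.
\end{proof}

\begin{theorem}\label{maps}
Let $A$ be a Frobenius object and $X$ any object of a cartesian bicategory. For
$R:X\to A$ the following are equivalent:
\begin{enumerate}
\item[(a)] $R$ is a map;
\item[(b)] there exist isomorphisms $tR\iso t$ and $dR\iso(R\ox R)d$;
\item[(c)] $R$ is a comonoid homomorphism;
\item[(d)] $R\laj R^\circ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (d) implies (a), and (a) implies (b) by \ref{total}.

Assume (b). We argue in the manner of \cite{cwi,lack}. Since $t$ is terminal in
$\bB(X,I)$, the arrow $R$ is total. Given an isomorphism $\theta:dR\to\pair{R,R}$, define
$\theta_1,\theta_2:R\to R$ by $\theta_1\cdot\lambda R=\tilde p\cdot p\theta$ and
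$\theta_2\cdot\lambda'R=\tilde r\cdot r\theta$. They are invertible by \ref{total}, and
$\theta=\pair{\theta_1,\theta_2}\cdot\tilde d_R$ because the components of the two sides have
the same mates. So $\tilde d_R$ is invertible, which gives (c).

Assume (c). As $X$ is a pseudocomonoid in $\bB$ \cite[3.10]{ww}, $X\ox-$ is a
pseudocomonad, and we can form its Kleisli bicategory $\bB_X$ (dually to \cite{chp}).
Thus $\bB_X(Y,Z)=\bB(X\ox Y,Z)$, the identity of $Y$ is $r:X\ox Y\to Y$, and
\[V\bullet U=V\,\Gamma U,\qquad\text{where}\quad\Gamma U=(X\ox U)(d\ox Y).\]
With $\Gamma Y=X\ox Y$ on objects, $\Gamma$ is the usual pseudofunctor $\bB_X\to\bB$.

Regard $R$ as an arrow $I\to A$ of $\bB_X$ and $Q=E_A(R\ox A)$ as an arrow $A\to I$ of
$\bB_X$. Since $R$ is total, the local diagonal of $R$ yields a 2-cell
\[u:\ t\iso tR\to t(R\wedge R)\iso E_A(R\ox R)d\iso Q\bullet R.\]
Since $A$ is Frobenius we have $(A\ox E_A)(d\ox A)\iso pdd^*\iso d^*$. Since $R$ is
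single-valued we therefore have
\[R\bullet Q\iso(A\ox E_A)\bigl((R\ox R)d\ox A\bigr)
\iso(A\ox E_A)(d\ox A)(R\ox A)\iso d^*(R\ox A).\]
Composing with the projections $d^*(R\ox A)\to r(R\ox A)\to r$ gives $v:R\bullet Q\to r$.

By Proposition \ref{hopf}, every endomorphism of $R$ is invertible. The same is true of
$Q$, which is the image of $R$ under the equivalence (\ref{Psi}). So both triangle
composites $(v\bullet R)\cdot(R\bullet u)$ and $(Q\bullet v)\cdot(u\bullet Q)$ are invertible.
Now $u$ induces a function from 2-cells $R\bullet U\to V$ to 2-cells $U\to Q\bullet V$, and
$v$ induces one in the opposite direction. The two composites of these functions are
given by composition with the triangle composites, so they are bijections. Hence both
functions are bijections, and $u$ is the unit of an adjunction $R\laj Q$ in $\bB_X$.

Applying $\Gamma$ we get $(X\ox R)d\laj(X\ox Q)(d\ox A)$ in $\bB$. Composition with
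$t\ox A\laj t^*\ox A$ gives
\[R\iso(t\ox A)(X\ox R)d\ \laj\ (X\ox Q)(d\ox A)(t^*\ox A)\iso R^\circ.\qedhere\]
\end{proof}

\subsection{}
The hypothesis cannot be moved from $A$ to $X$. Among ordered sets and order ideals, the
whole of $\mathbb N$, seen as an ideal $I\to\mathbb N$, is a comonoid homomorphism but is not
a map. Our main theorem shows, among other things, that the hypothesis on $A$ is exactly
what Theorem \ref{maps} requires.

\begin{definition}
An object $A$ is \emph{groupoidal} if $\bM(T,A)$ is a groupoid for every $T$. An arrow is a
\emph{span of maps} if it is isomorphic to $vu^*$ for some maps $u$ and $v$.
\end{definition}

\begin{theorem}\label{main}
For an object $A$ of a cartesian bicategory, the following are equivalent:
\begin{enumerate}
\item[(F1)] $A$ is Frobenius;
\item[(F2)] $qd^*$ is nondegenerate for some arrow $q:A\to I$;
\item[(F3)] there exists an isomorphism $dd^*\iso(d^*\ox A)(A\ox d)$;
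\item[(F4)] $1_A$ is a retract of $1_A^\circ$ in $\bB(A,A)$;
\item[(F5)] there exists a 2-cell $1_A^\circ\to1_A$, and every 2-cell $1_A\to1_A$ is
invertible;
\item[(F6)] $\bM_G(T,A)$ is a groupoid for every object $T$ and every comonad $G$ on $T$;
\item[(F7)] $A$ is groupoidal and $(d^*\ox A)(A\ox d)$ is a retract of a span of maps;
\item[(F8)] $R\laj R^\circ$ for every object $X$ and every comonoid homomorphism
$R:X\to A$.
\end{enumerate}
\end{theorem}

The lemmas that follow establish a cycle through the first six conditions, to which we
then attach the last two. None of the lemmas assumes that $A$ is Frobenius.

\begin{lemma}\label{form}
\textup{(F2)} implies \textup{(F3)}.
\end{lemma}
\begin{proof}
Let $E=qd^*$ and let $N$ be as in \ref{dual}. All equations in this proof are in $|\bB|$.
Put $d'=(d^*\ox A)(A\ox N)$. Associativity of $d^*$ gives
\begin{equation}\label{dprime}
d'd^*=(d^*\ox A)(A\ox d'),
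\end{equation}
so it is enough to show that $d'=d$. The arrow $E_2=E(A\ox E\ox A)$ is the counit of a
self-duality of $A\ox A$ in $|\bB|$. It therefore suffices to show that
$E_2(A\ox A\ox d')=E_2(A\ox A\ox d)$.

We have $(q\ox A)d'=(E\ox A)(A\ox N)=1_A$, so (\ref{dprime}) gives $(E\ox A)(A\ox d')=d^*$.
Hence
\[E_2(A\ox A\ox d')=E(A\ox d^*)=E(d^*\ox A)=\Psi(d^*),\]
where $\Psi$ is the equivalence (\ref{Psi}) for $X=A\ox A$. Equivalences preserve products
and $d^*=p\wedge r$, so
\[\Psi(d^*)=\Psi p\wedge\Psi r=(\Psi p\ox\Psi r)\,d_{A\ox A\ox A}=(E\ox E)\,m.\]
Here $m:A^{\ox3}\to A^{\ox4}$ is the map whose components are the first, third, second, and
third projections. By naturality of the symmetry, $(E\ox E)m=E_2(A\ox A\ox d)$.
\end{proof}

\begin{lemma}\label{centre}
For every $z:1_A\to1_A$, the whiskered 2-cell $1_A^\circ z$ is invertible. Consequently
\textup{(F4)} implies \textup{(F5)}.
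\end{lemma}
\begin{proof}
Let $z_1$ be the endomorphism of $1_{A\ox A}$ with $pz_1=zp$ and $rz_1=1_r$. Taking mates
gives $z_1p^*=p^*z$ and $z_1r^*=1_{r^*}$. Whiskering with $z_1$, on either side, is natural
and so commutes with the projections of $\Sigma=p^*p\wedge p^*r\wedge r^*r$. Therefore
\[z_1\Sigma=p^*zp\wedge p^*zr\wedge1,\qquad\Sigma z_1=p^*zp\wedge1\wedge1.\]
With $w=1\wedge p^*zr\wedge1$ it follows that $z_1\Sigma=w\cdot\Sigma z_1=\Sigma z_1\cdot w$.
Apply $r(-)p^*$. Then $z_1\Sigma$ becomes an identity and $\Sigma z_1$ becomes $r\Sigma p^*z$,
which thus has inverse $rwp^*$. By (\ref{J}) this is the first assertion.

If $1_A$ is a retract of $1_A^\circ$ then, by interchange, $z$ is a retract of $1_A^\circ z$ in
the arrow category of $\bB(A,A)$. So $z$ is invertible, and the retraction is the 2-cell
required in (F5).
\end{proof}

\begin{lemma}\label{malcev}
\textup{(F5)} implies \textup{(F6)}.
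\end{lemma}
\begin{proof}
By \ref{dual} there is a 2-cell $\mu:r\Sigma\to p$. For maps $f,g,h,k:T\to A$ form the
pairings $v=(f,h)$ and $u=(g,k)$ in $\bM$, and identify $pv,rv,pu,ru$ with $f,h,g,k$ by the
given isomorphisms. Since $v^*(-)u$ preserves products, 2-cells $\xi:vH\to\Sigma u$
correspond bijectively to triples of $H$-arrows
\[a=p\epsilon u\cdot p\xi:f\sq g,\qquad b=\beta u\cdot p\xi:f\sq k,\qquad
c=r\epsilon u\cdot r\xi:h\sq k.\]
Define the $H$-arrow $\mu(a,b,c)=\mu u\cdot r\xi:h\sq g$. This operation commutes with
restriction.

A pair $(x,y)$ of $K$-arrows into $f$ and $h$ is, by \ref{harrows}, a 2-cell $e:v'K\to v$.
Replacing $\xi$ by $\xi\cdot eH$ precomposes $a$ and $b$ with $x$, and precomposes $c$ and
$\mu(a,b,c)$ with $y$. Similarly, a pair $(x,y)$ of $K$-arrows out of $g$ and $k$ is a 2-cell
$e:uK\to u'$. By interchange, replacing $\xi$ by $\Sigma e\cdot\xi K$ postcomposes $a$ and
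$\mu(a,b,c)$ with $x$, and postcomposes $b$ and $c$ with $y$. Taking $K=1_T$ and $x,y$
identities, we see that $\mu(a,b,c)$ does not depend on the choice of pairings. Taking
$H=K=G$ and restricting along $\Delta$, we obtain the following rules in $\bM_G(T,A)$:
\begin{align}
\mu(x\then a,\ x\then b,\ y\then c)&=y\then\mu(a,b,c),\label{left}\\
\mu(a\then x,\ b\then y,\ c\then y)&=\mu(a,b,c)\then x.\label{right}
\end{align}

By (\ref{iotaeq}), the triple of identity 2-cells of $f$ corresponds to
$\iota f:df\to\Sigma df$. The value of $\mu$ on it is $zf$, where
$z=\lambda\cdot\mu d\cdot r\iota\cdot\lambda'^{-1}:1_A\to1_A$, and $z$ is invertible by
hypothesis. Restricting along the counit of $G$, we find that $\mu(1_f,1_f,1_f)$ is
invertible in $\bM_G(T,A)$, where $1_f$ now denotes the identity in that category.

Given $a:f\sq g$ in $\bM_G(T,A)$, put $a^\dagger=\mu(1_f,a,1_g):g\sq f$. Using (\ref{right})
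and then (\ref{left}),
\[a^\dagger\then a=\mu(a,a,1_g)=\mu(1_g,1_g,1_g).\]
Using (\ref{left}) and then (\ref{right}),
\[a\then a^\dagger=\mu(1_f,a,a)=\mu(1_f,1_f,1_f).\]
Both composites are invertible, and hence so is $a$.
\end{proof}

To return from (F6) to (F1) we need a comonad on which to test $A$. When $A$ is a
category, the profunctor $\Sigma$ is the comonad induced by the functor
$A^{\mathbf 2}\to A\times A$, and $\beta$ expresses the generic arrow of $A$. A cartesian
bicategory may lack the object $A^{\mathbf 2}$, but it always has the comonad.

\begin{lemma}\label{comonad}
The 2-cells $\Sigma\epsilon$ and $\epsilon\Sigma$ exhibit $\Sigma\Sigma$ as the pullback of
$\epsilon:\Sigma\to1$ along itself. With the diagonal $\Delta:\Sigma\to\Sigma\Sigma$ of this
pullback, $(\Sigma,\epsilon,\Delta)$ is a comonad on $A\ox A$.
\end{lemma}
\begin{proof}
For $R:A\to A$ put $\Phi_R=p^*p\wedge p^*Rr\wedge r^*r\iso1\wedge p^*Rr$, and let
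$\epsilon^R:\Phi_R\to1$ be the projection. For two such arrows $R$ and $S$ we can regard
\[\Phi_R=[p^*,\ p^*R\wedge r^*],\qquad\Phi_S=\pair{p\wedge Sr,\ r}.\]
In the first description $\pi=\eta_p\cdot\epsilon^R$, and in the second
$\tilde r=r\epsilon^S$. Lemma \ref{kappa} gives an isomorphism
\[\kappa:\Phi_R\Phi_S\to p^*(p\wedge Sr)\wedge(p^*R\wedge r^*)r\]
with components
\[p^*\tilde p\cdot\eta_p\Phi_S\cdot\epsilon^R\Phi_S=\pi\cdot\epsilon^R\Phi_S
\qquad\text{and}\qquad
(p^*R\wedge r^*)r\epsilon^S\cdot\rho\Phi_S=\rho\cdot\Phi_R\epsilon^S.\]
Collect the factors $p^*p$ and $r^*r$ by (\ref{unit}). Then $\Phi_R\Phi_S$ is a product
$1\wedge p^*Rr\wedge p^*Sr$. Its first projection is $\epsilon^R\epsilon^S$, and the other two
are $\Phi_R\epsilon^S$ and $\epsilon^R\Phi_S$ followed by the projections $\Phi_R\to p^*Rr$ and
$\Phi_S\to p^*Sr$. It follows that $\Phi_R\epsilon^S$ and $\epsilon^R\Phi_S$ form a pullback of
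$\epsilon^R$ and $\epsilon^S$, and that $\Phi_R\Phi_S\iso\Phi_{R\wedge S}$ over $1$.

The slice $\bB(A\ox A,A\ox A)/1$ is monoidal under composition, with terminal unit
$1\iso\Phi_\top$. We have shown that the objects isomorphic to some $\Phi_R$ form a full
monoidal subcategory whose monoidal structure is cartesian. Each of its objects is a
comonoid by means of its diagonal, and $\Sigma=\Phi_{1_A}$ is one of them.
\end{proof}

\begin{lemma}\label{converse}
If $\beta:p\sq r$ is invertible in $\bM_\Sigma(A\ox A,A)$, then $A$ is Frobenius. In
particular \textup{(F6)} implies \textup{(F1)}.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{coalg}
\Delta d\cdot\iota=\Sigma\iota\cdot\iota:d\to\Sigma\Sigma d.
\end{equation}
Indeed, $(-)d$ preserves the pullback of Lemma \ref{comonad}, and by (\ref{iotaeq}) each
side gives $\iota$ when composed with either projection. By (\ref{iotaeq}) and (\ref{coalg})
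there is, for each $Z$, a functor $\bM_\Sigma(A\ox A,Z)\to\bM(A,Z)$ sending $a:f\sq g$ to
\[\bar a=ad\cdot f\iota:fd\to gd.\]

Let $e:dp\sq1$ be the $\Sigma$-arrow with components
\[pe=\lambda p\cdot pdp\epsilon:pdp\sq p,\qquad re=\beta\cdot\lambda'p\Sigma:rdp\sq r.\]
The first is the restriction of the isomorphism $\lambda p$, and the second is the
composite of the restriction of $\lambda'p$ with $\beta$. Both are thus invertible. As
(\ref{ff}) is fully faithful, $e$ has an inverse $n:1\sq dp$, which is a 2-cell
$n:\Sigma\to dp$, and
\begin{equation}\label{pn}
pn=\lambda\inv p\cdot p\epsilon.
\end{equation}
By (\ref{iotaeq}) and interchange, $p\bar e=\lambda pd=pd\lambda$ and
$r\bar e=\omega\cdot\lambda'pd=rd\lambda$. Hence
\begin{equation}\label{bars}
\bar e=d\lambda,\qquad\bar n=nd\cdot\iota=d\lambda\inv.
\end{equation}
Let $m:p\Sigma\to d^*$ be the mate of $e:dp\Sigma\to1$, so that $e=\epsilon_d\cdot dm$. We claim
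that
\[\chi:\ \Sigma\xrightarrow{\ \Delta\ }\Sigma\Sigma\xrightarrow{\ n\Sigma\ }dp\Sigma
\xrightarrow{\ dm\ }dd^*\]
is inverse to $\delta$.

To see that $\delta\cdot\chi=1$ we compute its two components. By (\ref{deltaeq}),
\[\epsilon\cdot\delta\cdot\chi=\epsilon_d\cdot\chi=e\cdot n\Sigma\cdot\Delta=n\then e=\epsilon.\]
By (\ref{deltaeq}), interchange, and (\ref{pn}),
\begin{align*}
\beta\cdot p\delta\cdot p\chi
&=r\epsilon_d\cdot\omega d^*\cdot pdm\cdot pn\Sigma\cdot p\Delta
=re\cdot\omega p\Sigma\cdot pn\Sigma\cdot p\Delta\\
&=\beta\cdot\lambda p\Sigma\cdot pn\Sigma\cdot p\Delta
=\beta\cdot p\epsilon\Sigma\cdot p\Delta=\beta.
\end{align*}

To see that $\chi\cdot\delta=1$ it suffices, taking mates, to show that
$\chi d\cdot\iota=d\eta_d$. The 2-cell $md\cdot p\iota:pd\to d^*d$ has mate
$ed\cdot dp\iota=\bar e=d\lambda$, so it equals $\eta_d\cdot\lambda$. By (\ref{coalg}),
interchange, and (\ref{bars}),
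\[\chi d\cdot\iota=dmd\cdot n\Sigma d\cdot\Sigma\iota\cdot\iota
=d(md\cdot p\iota)\cdot nd\cdot\iota=d(\eta_d\cdot\lambda)\cdot d\lambda\inv=d\eta_d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(F1) implies (F2), with $q=t$, by \ref{dual}. (F3) implies (F4), since (\ref{J}) then gives
$1_A^\circ\iso rdd^*p^*\iso1_A$. Together with Lemmas \ref{form}, \ref{centre}, \ref{malcev},
and \ref{converse}, this shows that (F1)--(F6) are equivalent.

They imply (F7): take identity comonads in (F6), and note that $dd^*$ is a span of maps.
Conversely, assume (F7), with 2-cells $\Sigma\to vu^*\to\Sigma$. The mate $v\to\Sigma u$ of
the second amounts to 2-cells $a:pv\to pu$, $b:pv\to ru$, and $c:rv\to ru$ between maps into
$A$. As $A$ is groupoidal we can form $a\cdot b\inv\cdot c:rv\to pu$. Its mate $rvu^*\to p$
yields a 2-cell $r\Sigma\to p$, and so a 2-cell $1_A^\circ\to1_A$. Every endomorphism of the
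map $1_A$ is invertible, so (F5) holds.

Finally, (F1) implies (F8) by Theorem \ref{maps}, and (F8) for $R=1_A$ gives
$1_A^\circ\iso1_A$, hence (F4).
\end{proof}

\begin{corollary}\label{em}
Suppose that every comonad in $\bB$ has an Eilenberg-Moore object, or that every arrow of
$\bB$ is a span of maps. Then an object of $\bB$ is Frobenius if and only if it is
groupoidal.
\end{corollary}
\begin{proof}
A comonad with an Eilenberg-Moore object is isomorphic to $gg^*$, where $g$ is the
universal coalgebra. By Lemma \ref{comonad}, either hypothesis therefore makes $\Sigma$ a
span of maps, and (F7) applies.
\end{proof}

The corollary fails without some such hypothesis. This remains so even if all comonoid
homomorphisms are maps, so that the formula for the adjoint in (F8) cannot be omitted
either.

\begin{proposition}\label{crown}
There is a locally ordered cartesian bicategory in which every object is groupoidal and
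every comonoid homomorphism is a map, but not every object is Frobenius.
\end{proposition}
\begin{proof}
Let $P=\{a_0,a_1,b_0,b_1\}$ be ordered by $a_i<b_j$ for all $i,j$. Let $\sigma$ be the
automorphism which exchanges only the $a_i$, and $\tau$ the one which exchanges only the
$b_j$. Both act diagonally on each power of $P$. Take as objects the powers $P^n$, for
$n\ge0$. Take as arrows $X\to Y$ the subsets of $Y\times X$ which are down-closed in $Y$,
up-closed in $X$, and invariant under $\sigma$ and $\tau$. Compose them as relations and order
them by inclusion.

This is a subbicategory of the cartesian bicategory of ordered sets and order ideals
\cite{caw}, whose maps are the ideals $\{(y,x)\mid y\le fx\}$ with $f$ monotone. Such an ideal
is invariant just when $f$ is equivariant, and its right adjoint is then invariant too. So
our maps are the equivariant monotone functions, ordered pointwise, and they have finite
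products. Invariant ideals are closed under finite intersections. Thus the subbicategory
is cartesian.

If $R$ is a comonoid homomorphism, then each set $\{y\mid(y,x)\in R\}$ is nonempty and
directed. Being finite it has a greatest element, so $R$ is a map. The object $P$ is not
Frobenius: $\Sigma$ relates $(a_0,a_1)$ to $(b_0,b_1)$ while $dd^*$ does not, since no element
lies above both $a_i$ and below both $b_j$.

It remains to show that $P$, and hence each $P^m$, is groupoidal. Let $f\le g:P^n\to P$ be
equivariant and monotone, and suppose that $fx<gx$. Then $fx$ is minimal and $gx$ is
maximal. Choose $y\in P^n$ whose coordinates are maximal where those of $x$ are minimal, and
minimal where those of $x$ are maximal. In each coordinate, $y$ is comparable with each of
$x$, $\sigma x$, and $\tau x$. So $y$ has a common lower bound and a common upper bound with
each of them.

If $l\le x,y$, then $fl=fx$ by minimality, so $fx\le fy$. The same argument for $\sigma x$
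gives $\sigma fx\le fy$. Thus $fy$ lies above both $a_i$ and is one of the $b_j$. Dually, $gy$
lies below both $gx$ and $\tau gx$, and is one of the $a_i$. This contradicts $fy\le gy$.
Hence $f=g$.
\end{proof}

\subsection{}
The object $P$ satisfies the second half of (F5) but not the first. The multiplicative
monoid $\{1,0\}$, as a one-object category in the bicategory of profunctors, satisfies the
first half, by the constant 2-cell with value $0$, but not the second. So both halves are
needed.

The first half concerns only the existence of a 2-cell, and can therefore be tested in a
locally ordered bicategory. This lets us show that a groupoidal object can fail to be
Frobenius only through a shortage of maps into it.

\begin{theorem}\label{embed}
Every cartesian bicategory $\bB$ is a locally full subbicategory of a cartesian bicategory
$\bB_\infty$ in which the Frobenius objects are exactly the groupoidal ones. The inclusion
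preserves finite products of maps and local finite products, and it preserves and reflects
the Frobenius property.
\end{theorem}
\begin{proof}
We use the description of locally ordered cartesian bicategories in
\cite[Theorem 1.6]{caw}. Suppose that each object of a symmetric monoidal locally ordered
bicategory carries a cocommutative comonoid $(d,t)$, compatibly with $\ox$ and $I$, that $d$
and $t$ are maps, and that every arrow satisfies $dR\le(R\ox R)d$ and $tR\le t$. Then the
bicategory is cartesian, with products of maps given by $\ox$ and $I$, and with
$R\wedge S=d^*(R\ox S)d$ and $\top=t^*t$.

Obtain $\bL$ from $\bB$ by putting $R\le S$ when there is a 2-cell $R\to S$, and identifying
$R$ with $S$ when $R\le S\le R$. It inherits the structure just described. Obtain $\bK$ from
$\bL$ by splitting coreflexive idempotents, as is done for allegories in \cite{fs}. An object
of $\bK$ is a pair $(X,e)$ with $ee=e\le1_X$. An arrow $(X,e)\to(Y,e')$ is an $R:X\to Y$ with
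$e'Re=R$, and the identity of $(X,e)$ is $e$. The order and the symmetric monoidal structure
are induced from $\bL$.

From $de=dee\le(e\ox e)de\le de$ we get $de=(e\ox e)de$. Hence $de$ and $te$ make $(X,e)$ a
cocommutative comonoid, compatibly with $\ox$ and $I$. They have right adjoints
$ed^*(e\ox e)$ and $et^*$, because
\[e\le ed^*de=ed^*(e\ox e)de,\quad ded^*(e\ox e)\le e\ox e,\quad e\le et^*te,\quad
tet^*\le1_I.\]
For $R:(X,e)\to(Y,e')$ we have $de'R=dRe\le(R\ox R)de$ and $te'R=tRe\le te$. So $\bK$ is
cartesian.

The product $\bB^+=\bB\times\bK$ is cartesian, with componentwise structure. Sending $X$ to
$(X,(X,1_X))$ and $R$ to $(R,R)$ identifies $\bB$ with a locally full subbicategory of $\bB^+$,
and this inclusion preserves both kinds of finite product.

We claim that an object $A$ of $\bB$ which is groupoidal in $\bB^+$ is Frobenius. Certainly
every 2-cell $1_A\to1_A$ of $\bB$ is invertible. By Lemma \ref{comonad} we have
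$\Sigma\Sigma=\Sigma\le1$ in $\bL$. So $W=(A\ox A,\Sigma)$ is an object of $\bK$, and
$\Sigma:W\to(A\ox A,1)$ is a map, with right adjoint $\Sigma$. The 2-cell $\beta$ gives
$p\Sigma=p\Sigma\Sigma\le r\Sigma$, and hence a 2-cell
\[(1_A,p\Sigma)\to(1_A,r\Sigma):(A,W)\to(A,(A,1_A))\]
between maps of $\bB^+$. It is invertible by assumption, so $r\Sigma\le p\Sigma\le p$ in $\bL$.
Thus $\bB$ contains a 2-cell $r\Sigma\to p$. Now (F5) holds, and the claim follows.

Put $\bB_0=\bB$ and $\bB_{n+1}=\bB_n^+$, and let $\bB_\infty$ be the union of this chain. Any
finite collection of objects, arrows, 2-cells, and adjunctions of $\bB_\infty$ lies in some
$\bB_n$, and each inclusion in the chain preserves both kinds of finite product. These
products therefore keep their universal properties in $\bB_\infty$, and the constraints of
\ref{cart} remain invertible. So $\bB_\infty$ is cartesian. The inclusions preserve $\delta$ and
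are locally full, so they preserve and reflect the Frobenius property.

If an object of $\bB_n$ is groupoidal in $\bB_\infty$, then it is groupoidal in $\bB_{n+1}$,
and hence Frobenius by the claim. The converse is part of Theorem \ref{main}.
\end{proof}

\end{document}
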